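\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CW}{\mathcal W}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{The structure of $g$-measures at the critical rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$g$-measure, Bernoulli property, $K$-property, Pinsker factor, word complexity}
\subjclass[2020]{Primary 37A35, 37A05, 60G10}

\begin{abstract}
Johansson, \"Oberg and Pollicott proved that a positive $g$-function with
$\var_n\log g=o(n^{-1/2})$ has a unique $g$-measure, which is attractive and
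Bernoulli. We prove the following at the critical rate
$\var_n\log g=O(n^{-1/2})$.
\begin{enumerate}
\item For every subshift of polynomial complexity there is such a $g$ whose
$g$-measures are in affine bijection with the invariant measures of the
subshift. The ergodic ones are the ergodic measures of the subshift times
Bernoulli shifts.
\item An ergodic system of zero entropy is a factor of a $g$-measure at this
rate if and only if it is a factor of a subshift of polynomial complexity.
\item There is such a $g$ whose $g$-measure is unique, attractive and $K$, but
not Bernoulli, nor even loosely Bernoulli.
\end{enumerate}
In particular, uniqueness can fail at the critical rate, and every metrizable
Choquet simplex occurs as the set of $g$-measures.
\end{abstract}
\maketitle

\section{Introduction}\label{s.intro}\noindent
Let $S$ be a finite set, $X_+=S^{\ZZ_+}$, and let $T$ be the left shift. By a
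\emph{$g$-function} we mean a continuous, strictly positive function on $X_+$
with $\sum_{a\in S}g(ax)=1$ for all $x$. Its transfer operator is
$$\CL f(x)=\sum_{a\in S}g(ax)f(ax),$$
and a \emph{$g$-measure} is a probability measure with $\CL^*\mu=\mu$. It is
\emph{attractive} if $\CL^nf\to\int f\,d\mu$ uniformly for every continuous $f$.
We write $\var_nf$ for the supremum of $|f(x)-f(y)|$ over pairs with the same
first $n$ coordinates.

We identify a $g$-measure with the law of a stationary process
$(\omega_t)_{t\in\ZZ}$ satisfying
\begin{equation}\label{e.chain}
\mu(\omega_t=a\mid\CF_{t-1})=g(a\,\omega_{t-1}\omega_{t-2}\cdots),
\qquad \CF_t=\sigma(\omega_s:s\le t).
\end{equation}
Ergodic properties refer to the shift $\sigma$ of this process, which is the
inverse of the natural extension of $T$.

Such chains go back to Doeblin and Fortet \cite{DF}, and the name to Keane
\cite{Ke}. Bramson and Kalikow \cite{BK} found a $g$-function with several
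$g$-measures. Johansson and \"Oberg \cite{JO} proved uniqueness for variations in
$\ell^2$, and Berger, Hoffman and Sidoravicius \cite{BHS} showed that it can fail
in $\ell^{2+\epsilon}$. Johansson, \"Oberg and Pollicott \cite{JOP} then proved
that
\begin{equation}\label{e.little}
\var_n\log g=o(n^{-1/2})
\end{equation}
gives a unique $g$-measure which is attractive and Bernoulli. Under
\eqref{e.little}, therefore, entropy is the only isomorphism invariant.

Without a rate, much more can happen. Kalikow \cite{Ka} found a process with
continuous transition probabilities which is $K$ but not Bernoulli. Kalikow,
Katznelson and Weiss \cite{KKW} showed that every system of zero entropy is a
factor of a process with continuous transition probabilities.

The question raised in \cite{JOP} is what becomes of uniqueness and of the
Bernoulli property when
\begin{equation}\label{e.crit}
\var_n\log g=O(n^{-1/2}).
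\end{equation}
We call a $g$-function satisfying \eqref{e.crit} \emph{critical}. Berger,
Conache, Johansson and \"Oberg \cite{BCJO} proved uniqueness when
$\limsup\sqrt n\var_n\log g<2$. Building on \cite{BHS}, they also found a unique
$g$-measure that is not mixing. They left open whether any critical
$g$-function has more than one $g$-measure, and asked when uniqueness implies
the Bernoulli property.

We show that the critical class is large, and we determine exactly which
deterministic dynamics it can carry. A (nonempty, two-sided) subshift $\Sigma$ on
a finite alphabet has \emph{polynomial complexity} if, for some integer $R\ge1$,
it has at most $n^R$ words of each length $n\ge2$.

\begin{thm}\label{t.real}
Let $\Sigma$ be a subshift of polynomial complexity, with exponent $R$. There is
a $g$-function on a finite alphabet with
$$\var_n\log g\le C\sqrt{R/n}\qquad(n\ge1),$$
where $C$ is an absolute constant, and there is an affine homeomorphism
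$\nu\mapsto\mu_\nu$ from the invariant probability measures of $\Sigma$ onto the
set of all $g$-measures. If $\nu$ is ergodic, then $\mu_\nu$ is isomorphic to the
product of $(\Sigma,\nu)$ and a Bernoulli shift.
\end{thm}

Taking for $\Sigma$ two fixed points solves the non-uniqueness problem of
\cite{BCJO}. The next theorem shows that polynomial complexity is exactly the
right hypothesis.

\begin{thm}\label{t.class}
For an ergodic automorphism $Z$ of zero entropy, the following are equivalent.
\begin{enumerate}
\item $Z$ is a factor of a $g$-measure of a critical $g$-function.
\item $Z$ is a factor of an invariant measure on a subshift of polynomial
complexity.
\end{enumerate}
\end{thm}

Finally, \eqref{e.little} is sharp for the Bernoulli property even if the other
conclusions of \cite{JOP} are assumed.

\begin{thm}\label{t.K}
There is a critical $g$-function whose $g$-measure is unique and attractive,
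hence $K$, but is not loosely Bernoulli. In particular it is not Bernoulli.
\end{thm}

The constants in our examples are large. We do not determine the smallest value
of $\limsup\sqrt n\var_n\log g$ at which these phenomena appear.

The proofs use three ideas.

Firstly, information is handed down from long scales to short ones, as in
\cite{BK,BHS}. At the critical rate a bias of order $n^{-1/2}$ acts for only
$O(n)$ steps, so each scale makes errors with a probability that does not tend
to zero. We therefore group many scales into a \emph{register} which corrects its
own errors. Each scale holds a vertex of a tree, obtained by moving the vertex of
the scale below two steps towards that of the scale above. Reliability follows
from a count of paths of Peierls type. Hierarchical error correction is familiar
from the work of G\'acs \cite{Ga}.

Secondly, infinitely many registers must share one finite alphabet. We multiply
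the signal of each by a rarely refreshed random sign, as in spread spectrum
coding. Once these signs are erased, the high registers are almost invisible to
the low ones. This gives a $\bar d$-approximation of \emph{every} $g$-measure, and
with it both the list of all $g$-measures and their isomorphism types.

Thirdly, for the converse, we replace each block of the process by an entry in a
random list of polynomial size, using rejection sampling as in \cite{HJMR}. This
has to be done at all scales at once, and we have no summable bound for the
errors at the separate scales. An inequality for products of conditional
expectations, akin to the union bound for projections in \cite{Gao}, shows that
the total error is nevertheless small.

Theorem \ref{t.K} follows from Theorem \ref{t.real} by using Feldman's words and
a random time change, following his construction of a $K$-automorphism that is
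not loosely Bernoulli \cite{Fe}.

\section{Preliminaries and the main arguments}

\subsection{The relative Bernoulli property and the $\bar d$-metric}
For laws on $S^n$, let $\bar d_n$ be the least expected proportion of
disagreements in a coupling. We use the following known facts.

\begin{enumerate}
\item[(F1)] For a stationary process with finitely many values, every factor of
zero entropy is measurable, modulo null sets, with respect to each $\CF_t$
\cite{RS}. In particular this holds for invariant sets. Hence the ergodic
components of a $g$-measure are $g$-measures, and the extreme $g$-measures are
the ergodic ones.
\item[(F2)] Let $\omega$ be an ergodic process with law $\mu$ and let $z$ be a
factor process, both with finitely many values. If
$$\EE\,\bar d_n\bigl(\mu(\omega_1^n\in\cdot\mid\CF_0,z),\
\mu(\omega_1^n\in\cdot\mid z)\bigr)\to0,$$
then $\omega$ is isomorphic to the product of $z$ and a Bernoulli shift. This is
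Thouvenot's theorem on relatively very weak Bernoulli processes
\cite{Th1,Th2}; see also \cite{Ki}.
\item[(F3)] Bernoulli shifts are loosely Bernoulli. The loosely Bernoulli
property passes to factors, and an ergodic automorphism has it if and only if an
induced map has it. Let $m(u,v)$ be the length of a longest common subsequence of
the words $u,v$. If a process of zero entropy is loosely Bernoulli, then for each
$\epsilon>0$ and all large $n$ there is a set of $n$-words of measure greater than
$1-\epsilon$ on which $m(u,v)>(1-\epsilon)n$ for all pairs. See \cite{Fe,ORW}.
\end{enumerate}

\subsection{The construction of the $g$-function}\label{s.con}
Fix $\Sigma$ and $R$ as in Theorem \ref{t.real}.

\subsubsection*{Parameters}
Put
$$q=2^{112(R+1)},\quad Q=(q+2)^2,\quad p=2^{-24},\quad D=514,$$
$$\varepsilon_j=C_0\,2^{-j/2},\qquad C_0^2=18\log(2Q/p).$$
Starting from a large integer $a_1$, define for $k\ge1$
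$$\ell_k=\lfloor a_k/100\rfloor,\quad a_{k+1}=a_k+\ell_k,\quad
m_k=a_k+10\ell_k,\quad b_k=a_k+11\ell_k,$$
and $h_k=2^{\ell_k}$, $N_k=2^{b_k+1}$. The $\ell_k$ grow geometrically. We take
$a_1$ so large that
$$100\le\ell_k\le\ell_{k+1}\le1.1\,\ell_k,\qquad
h_k+k+2b_k+2\le2^{a_k},\qquad\sum_{j>a_1}\varepsilon_j\le\tfrac12 .$$
Let $\CW_k$ be the set of words of $\Sigma$ of length $N_k$, with letters numbered
from $0$. Fix a bijection $\iota_k:\CW_k\to\{0,\dots,|\CW_k|-1\}$. Since
$b_k+1\le112\ell_k$,
\begin{equation}\label{e.room}
N_k|\CW_k|\le q^{\ell_k}.
\end{equation}

\emph{Register} $k$ consists of the pairs $(k,j)$ with $a_k<j\le b_k$. We call $j$
the \emph{level} of the pair and $(k\bmod12,\ j\bmod8)$ its \emph{channel}. Since
$a_{k+12}>b_k$, distinct pairs in one channel have distinct levels, and the pair
with the lower level does not belong to a higher register.

\subsubsection*{The alphabet}
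A symbol is $\omega_t=(\alpha_t,\beta_t,\kappa_t,\xi_t)$. Here
$\alpha_t,\beta_t\in\{0,1\}$, $\kappa_t=\pm1$, and $\xi_t$ is an array of signs
$\xi_t^{c,u}$, indexed by the $96$ channels $c$ and by $u\in\{1,\dots,Q\}$. Given
the past, all these coordinates are independent. The first three are uniform, and
$\xi^{c,u}_t$ has mean
\begin{equation}\label{e.theta}
\theta_t^{c,u}=\sum_{(k,j)\text{ in channel }c}
\varepsilon_j\,\zeta_k(t)\,\chi^u_{k,j}(t).
\end{equation}
This defines $g$ once we have specified the \emph{signs}
$\zeta_k(t)\in\{0,\pm1\}$ and the \emph{signals} $\chi^u_{k,j}(t)\in\{0,1\}$ as
functions of the symbols before $t$. Note that $|\theta^{c,u}_t|\le1/2$.

\subsubsection*{Timing}
A time $t$ is
\begin{itemize}
\item a \emph{$k$-tick} if the word $0^{m_k-1}1$ ends at $t$ in $\alpha$;
\item a \emph{$k$-key time} if the word $10^k1$ ends at $t$ in $\alpha$;
\item a \emph{$j$-mark} if the word $0^{j+1}1$ ends at $t$ in $\beta$.
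\end{itemize}
Every $(k+1)$-tick is a $k$-tick, whereas key times for different $k$ are
different. Let $T_k(t)$ be the last $k$-tick at or before $t$, or $-\infty$ if
there is none. Let $\zeta_k(t)=\kappa_v$, where $v$ is the last $k$-key time in
$[t-h_k,t-1]$, and let $\zeta_k(t)=0$ if there is none.

Write $n=2^j$. The pair $(k,j)$ \emph{transmits at $t$ for the $j$-mark $s$} if
$n<t-s\le2n$, there is no $j$-mark in $(s,t)$, and there is no $k$-tick in
$[s-j-1,t)$. In this case $\chi^u_{k,j}(t)=1$ for exactly one $u$, the
\emph{message} of $s$, which is defined below. In all other cases
$\chi^u_{k,j}(t)=0$.

A $j$-mark $s$ is a \emph{packet} of $(k,j)$ if there is no $j$-mark in $(s,s+2n]$
and no $k$-tick in $[s-j-1,s+2n]$. The \emph{reading} of the packet is the least
$u$ that maximizes
\begin{equation}\label{e.read}
Y_u=\sum_{t=s+n+1}^{s+2n}\zeta_k(t)\bigl(\xi_t^{c,u}-\theta_t^{c,u,<j}\bigr).
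\end{equation}
Here $c$ is the channel of $(k,j)$, and $\theta_t^{c,u,<j}$ is the part of
\eqref{e.theta} that comes from levels less than $j$.

\subsubsection*{States}
Consider the tree with vertices $(i,r)$, where $i\ge0$ and $r\in\ZZ/q^i\ZZ$. The
parent of $(i,r)$ is $(i-1,r\bmod q^{i-1})$. We call $i$ the depth and write $o$
for the root. For an integer $V$ put $[V]_i=(i,V\bmod q^i)$. Adding an integer to
the second coordinate is an isometry, written $x\mapsto x+V$. The map $\pi_i$
sends a vertex of depth greater than $i$ to its ancestor of depth $i$ and fixes
the others. It does not increase distances. For each vertex $x$, fix a map
$u\mapsto x\cdot u$ from $\{1,\dots,Q\}$ onto the ball of radius $2$ about $x$.

At each $k$-tick a word of $\CW_k$ is loaded into register $k$. Let $W_k(t)$ be the
word loaded at $T_k(t)$. The task of the register is to display the integer
$$V_k(t)=N_k\,\iota_k(W_k(t))+t-T_k(t).$$
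Its \emph{states} $X_{k,j}(t)$, for $a_k\le j\le b_k+1$, are vertices of depth at
most $i=j-a_k$. At the bottom, $X_{k,a_k}(t)=o$. At the top, $j=b_k+1$, the state
is $[V_k(t)]_i$ if $t-T_k(t)\le2^{b_k}$, and $o$ otherwise. For $a_k<j\le b_k$ and
$n=2^j$, use the first of the following rules that applies.
\begin{enumerate}
\item[(S1)] If $(k,j)$ has a packet $s>T_k(t)$ in $[t-Dn,t-2n]$, take the last one,
let $u$ be its reading, and put
$$X_{k,j}(t)=\pi_i\bigl(X_{k,j-1}(s)\cdot u\bigr)+(t-s).$$
\item[(S2)] If $T_k(t)\ge t-Dn$, put $X_{k,j}(t)=[V_k(t)]_i$ when $i\ge4\ell_k$,
and $X_{k,j}(t)=o$ when $i<4\ell_k$.
\item[(S3)] Otherwise put $X_{k,j}(t)=X_{k,j-1}(t-Dn)+Dn$.
\end{enumerate}

To define the message of a $j$-mark $s$ in register $k$, walk from $X_{k,j-1}(s)$
towards $\pi_iX_{k,j+1}(s)$ for two steps, or until arrival if that is sooner. The
message is the least $u$ for which $X_{k,j-1}(s)\cdot u$ is the endpoint.

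Finally, let $\tau$ be a $k$-tick, and write $\ell=\ell_{k+1}$. Suppose that
\begin{equation}\label{e.load}
\pi_\ell X_{k+1,\,a_{k+1}+2\ell}(\tau)=[N_{k+1}\iota_{k+1}(w)+d]_\ell
\end{equation}
for some $w\in\CW_{k+1}$ and $0\le d\le2^{b_{k+1}}$. These are unique by
\eqref{e.room}, and the word loaded at $\tau$ is $w_d\cdots w_{d+N_k-1}$. If there
are no such $w$ and $d$, the word loaded is $\iota_k^{-1}(0)$.

These definitions are not circular. Signals of level $j$ use states of level at
most $j+1$, and a reading at level $j$ uses signals of level at most $j-8$. The
word $W_k$ is used only by states of level at least $a_k+4\ell_k$, and it is
computed from a state of the smaller level $a_{k+1}+2\ell_{k+1}$. Thus
\begin{equation}\label{e.order}
\text{a state of level $j$ uses only states of level less than $j$.}
\end{equation}

\begin{lem}\label{l.var}
The function $g$ just defined is a $g$-function, and
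$\var_n\log g\le C\sqrt{R/n}$ for all $n\ge1$, with $C$ absolute.
\end{lem}

This lemma and those below are proved in Section \ref{s.rem}.

\subsection{The coupling argument and the proof of Theorem \ref{t.real}}
Fix $K\ge1$, and let $\tau<\tau'$ be consecutive $K$-ticks. The \emph{erased word}
on $(\tau,\tau']$ is the word $\omega_{\tau+1}\cdots\omega_{\tau'}$ with $\kappa_v$
deleted at all $k$-key times $v$ with $k>K$.

The time $\tau$ is a tick for all registers $k\le K$. Afterwards they use only
marks whose defining words lie after $\tau$. Since transmission begins more than
$h_k$ steps after a mark, they use only keys after $\tau$. For $k<K$ the word
loaded at $\tau$ is $\iota_k^{-1}(0)$, because the state in \eqref{e.load} is then
$o$. Consequently:
\begin{enumerate}
\item[(R)] For $\tau<t\le\tau'$, the contribution of the registers $k\le K$ to
$\theta_t$ is a function of $W_K(\tau)$ and of the part of the erased word before
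$t$.
\end{enumerate}

For $z\in\Sigma$, the \emph{driven system} is obtained by deleting the registers
$k>K$ and loading $z_\tau\cdots z_{\tau+N_K-1}$ into register $K$ at each $K$-tick
$\tau$. By (R) it has a well defined law $P^z_K$: draw $\alpha$, and then fill the
intervals between $K$-ticks independently. Given $\alpha$, let $G^w_{\tau,\tau'}$ be
the law of the erased word on $(\tau,\tau']$ in this system when the word loaded
is $w$. It depends on $\alpha$ only through $\alpha_\tau,\dots,\alpha_{\tau'}$. If
$\nu$ is invariant, then
$$\mu_{K,\nu}=\int P_K^z\,d\nu(z)$$
is stationary. By \eqref{e.order}, states of level at most $a_K$, and signals of
level less than $a_K$, are the same functions of $\omega$ in the driven system as
in the original one.

Regard $W_k(t)$ as placed on the interval $[T_k(t),T_k(t)+N_k)$. For $k\ge2$, let
$E_k$ be the event that $T_k(0)\ge-2^{b_k}$ and that the placed word $W_k(0)$
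extends the placed word $W_{k-1}(0)$.

\begin{lem}\label{l.nest}
There is a summable sequence $(\delta_k)$ such that $E_k$ fails with probability at
most $\delta_k$, under every $g$-measure and in every driven system with $K\ge k$.
\end{lem}

\begin{lem}\label{l.screen}
There are numbers $\gamma_K\to0$ with the following property. Let $\mu$ be a
$g$-measure, condition on $\alpha$, and let $\tau<\tau'\le\tau+N_K$ be consecutive
$K$-ticks. Then the conditional law, given $\CF_\tau$, of the erased word on
$(\tau,\tau']$ is within $\gamma_K$ of $G^{W_K(\tau)}_{\tau,\tau'}$ in total
variation.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.real}]
Put $\eta_k=\sum_{k'\ge k}\delta_{k'}$.

\emph{The factor map.} Let $\mu$ be a $g$-measure. By Lemma \ref{l.nest}, almost
surely the placed words $W_k(0)$ are eventually nested. Their domains exhaust
$\ZZ$, since $T_k(0)\to-\infty$ and, on $E_k$, $T_k(0)+N_k\ge2^{b_k}$. They therefore
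define a point $\Phi(\omega)\in\Sigma$. The map $\Phi$ does not depend on $\mu$. It
commutes with the shift, because $T_k(1)=T_k(0)$ for large $k$. Hence
$\mu\mapsto\Phi_*\mu$ is an affine map into the invariant measures of $\Sigma$.

Let $\hat z^k_t$ be the letter that $W_k(t)$ places at $t$ if
$t-T_k(t)\le2^{b_k}$, and a fixed letter otherwise. It depends on finitely many
symbols, and $\mu(\hat z^k_t\ne\Phi(\omega)_t)\le\eta_k$ for every $g$-measure.
So $\mu\mapsto\Phi_*\mu$ is continuous.

\emph{Surjectivity.} Given $\nu$, let $\mu$ be a weak limit point of $\mu_{K,\nu}$
as $K\to\infty$. The transition probabilities of $\mu_{K,\nu}$ differ from $g$ by
$O(\varepsilon_{a_K})$ uniformly. As $g$ is continuous, $\mu$ satisfies
\eqref{e.chain}. For $K\ge k+3$, the function $\hat z^k_t$ is the same in the driven
and the original system, and Lemma \ref{l.nest} gives
$P_K^z(\hat z^k_t\ne z_t)\le\eta_k$. The law of
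$(\hat z^k_1,\dots,\hat z^k_n)$ under $\mu$ is therefore within $n\eta_k$ of the
$n$-dimensional marginals of both $\nu$ and $\Phi_*\mu$. Letting $k\to\infty$ gives
$\Phi_*\mu=\nu$.

\emph{The coupling.} Let $\mu$ be any $g$-measure, $z=\Phi(\omega)$ and
$\nu=\Phi_*\mu$. Since $\Sigma$ has zero entropy, $z$ is $\CF_0$-measurable by (F1).
Given $\CF_0$, we couple $\omega$ with a process $\omega'$ of law $P^z_K$. Use the
same $\alpha_t$ for $t\ge1$, so that the $K$-ticks agree from time $m_K$ on. On
each successive interval between these ticks, couple the two erased words
maximally, given $\alpha$ and the two histories. Then draw the deleted coordinates
from their conditional laws.

Let $t>m_K+N_K$, and let $(\tau,\tau']$ be the interval between $K$-ticks of
$\omega$ that contains $t$. If $\omega_t\ne\omega'_t$, one of the following occurs.
\begin{itemize}
\item One of $\tau,\tau'$ is further than $2^{b_K}$ from $t$. This has probability
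at most $2^{1-\ell_K}$, by \eqref{e.tick} below.
\item The placed word $W_K(t-1)$ disagrees with $z$. This has probability at most
$\eta_K$.
\item Neither of these occurs, but the erased words differ. This has probability
at most $\gamma_K$, by Lemma \ref{l.screen}.
\item The time $t$ is a $k$-key time for some $k>K$. This has probability at most
$2^{-K}$.
\end{itemize}
Thus there are numbers $\Delta_K\to0$ such that
\begin{equation}\label{e.dbar}
\limsup_{n\to\infty}\EE\,\bar d_n\bigl(\mu(\omega_1^n\in\cdot\mid\CF_0),\
P_K^z(\omega_1^n\in\cdot)\bigr)\le\Delta_K .
\end{equation}

\emph{Conclusion.} Averaging \eqref{e.dbar} shows that $\mu_{K,\nu}\to\mu$ in the
$\bar d$-metric. So $\nu$ determines $\mu$, and $\mu\mapsto\Phi_*\mu$ is a
continuous affine bijection of compact sets. Its inverse is the required
homeomorphism.

If $\nu$ is ergodic, then $\mu$ is extreme and hence ergodic. By convexity of
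$\bar d_n$, the bound \eqref{e.dbar} remains true with $\CF_0$ replaced by the
smaller $\sigma$-algebra generated by $z$. By the triangle inequality, the
expression in (F2) has upper limit at most $2\Delta_K$ for every $K$. Now (F2)
completes the proof.
\end{proof}

\subsection{Estimates using conditional expectations and the proof of Theorem \ref{t.class}}
Suppose that (2) holds. As $Z$ is ergodic, it is a factor of almost every ergodic
component of the invariant measure, and (1) follows from Theorem \ref{t.real}.

For the converse, let $g$ be any critical $g$-function and $\mu$ a $g$-measure. The
conditional laws of $\omega_t$ given $\CF_{t-1}$, and given only the preceding $i$
symbols, have ratio within $\exp(\pm\var_{i+1}\log g)$. Their $\chi^2$-divergence is
therefore $O(1/(i+1))$ uniformly, and so is their relative entropy. This has two
consequences. By the chain rule, the conditional mutual information satisfies
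\begin{equation}\label{e.info}
I\bigl(\CF_{-1};\,\omega_0^{n-1}\mid\omega_{-m}^{-1}\bigr)=O(n/m).
\end{equation}
Next, for $v\in S^n$ and $y\in S^\ZZ$, put
$$\rho(y,v)=\frac{\mu(\omega_0^{n-1}=v\mid\omega_t=y_t\text{ for }t<0)}
{\mu(\omega_0^{n-1}=v)}.$$
Then $\rho(\omega,\omega_0^{n-1})$ is a product of $n$ one-step ratios, and the
conditional mean of each is one plus the $\chi^2$-divergence. So there is an
integer $R$ with
\begin{equation}\label{e.rho}
\EE\,\rho(\omega,\omega_0^{n-1})\le n^R\qquad(n\ge2).
\end{equation}

Let $n_j=2^{2^j}$. Let $\vartheta$ be a uniform $2$-adic integer, independent of
$\omega$, on which the shift acts by adding $1$. A \emph{$j$-block} is an interval
$[t,t+n_j)$ with $\vartheta+t\equiv0\bmod n_j$. The one containing $0$ is
$I_j=[-u_j,n_j-u_j)$, where $u_j=\vartheta\bmod n_j$.

Given $\vartheta$ and $J$, define a Markov chain
$\omega^{J+1}=\omega,\ \omega^J,\ \omega^{J-1},\dots$ as follows. To obtain
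$\omega^j$, first draw $\omega'$ from $\mu$ conditioned to agree with $\omega^{j+1}$
on $I_j$. Then draw $\omega^j$ from $\mu$ conditioned to agree with $\omega'$ to the
left of $I_j$. Each $\omega^j$ has law $\mu$. By Bayes' formula, if
$\omega^{j+1}$ reads $v$ on $I_j$, then $\omega^j=\sigma^{u_j}y$, where $y$ has law
$\rho(y,v)\,\mu(dy)$.

\begin{lem}\label{l.proj}
If $f$ is bounded and measurable with respect to a factor of zero entropy, then
$$\lim_{j\to\infty}\ \sup_{J\ge j}\ \EE\,|f(\omega^j)-f(\omega)|^2=0 .$$
\end{lem}

\begin{proof}[Proof that (1) implies (2)]
\emph{Finite lists.} Put $M_j=n_j^{R+2}$. For every $j$ and $1\le c\le M_j$, choose a
sequence $y^{j,c}$ of law $\mu$ and a uniform variable $U_{j,c}\in[0,1]$. All these
choices are independent of each other and of $(\omega,\vartheta)$. Denote the whole
collection by $\mathcal C$. For $v\in S^{n_j}$, let $\phi_j(v)$ be the least $c$ with
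$$n_j^{R+1}U_{j,c}\le\rho(y^{j,c},v),$$
and let $\phi_j(v)=1$ if there is none.

Write $\rho'=\min(\rho,n_j^{R+1})$ and $a=a(v)=\int\rho'(y,v)\,\mu(dy)\le1$. Some $c$
is accepted with probability at least $1-e^{-an_j}$, and in that case
$y^{j,\phi_j(v)}$ has law $a^{-1}\rho'(y,v)\,\mu(dy)$. The law of $y^{j,\phi_j(v)}$ is
therefore within
$$1-a(1-e^{-an_j})\le1-a+1/n_j$$
of $\rho(y,v)\,\mu(dy)$ in total variation. If $v$ is distributed according to
$\mu$, then by \eqref{e.rho}
$$\EE(1-a)\le\mu\bigl(\rho(\omega,\omega_0^{n_j-1})>n_j^{R+1}\bigr)\le1/n_j .$$
So the mean total variation error is at most $2/n_j$.

\emph{Labels.} Fix $J$. Give each $J$-block the label $\phi_J(v)$, where $v$ is the
word that $\omega$ shows on it. Label the smaller blocks by descending induction,
with this rule:
\begin{enumerate}
\item[(L)] If a $(j+1)$-block has label $c$, write the coordinates
$0,\dots,n_{j+1}-1$ of $y^{j+1,c}$ on it. Give each $j$-block inside it the label
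$\phi_j(v)$, where $v$ is the word written on that $j$-block.
\end{enumerate}
Blocks of order greater than $J$ get the label $1$.

Let $c_j$ be the label of $I_j$, and put $\tilde\omega^j=\sigma^{u_j}y^{j,c_j}$ for
$j\le J$. The lists for different $j$ are independent. Given $\vartheta$, the sequence
$\omega,\tilde\omega^J,\tilde\omega^{J-1},\dots$ is thus a Markov chain. By the
preceding estimate it can be coupled to agree with
$\omega,\omega^J,\dots,\omega^j$ except with probability $\sum_{i\ge j}2/n_i$. For $f$
as in Lemma \ref{l.proj}, it follows that
\begin{equation}\label{e.approx}
\EE\,\bigl|f(\sigma^{u_j}y^{j,c_j})-f(\omega)\bigr|^2\le\epsilon_j(f)
\qquad(J\ge j),
\end{equation}
where $\epsilon_j(f)\to0$ and $\epsilon_j(f)$ does not depend on $J$.

\emph{The limit $J\to\infty$.} Let $c_j(t)$ be the label of the $j$-block containing
$t$. The joint law of $\mathcal C$, $\omega$, $\vartheta$ and $(c_j(t))_{j,t}$ lives on a
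compact metrizable space. It is invariant under the shift, which fixes
$\mathcal C$. Take a weak limit along a subsequence $J\to\infty$. The law of
$(\mathcal C,\omega,\vartheta)$ does not depend on $J$. So the integrals of bounded
measurable functions of these variables and of finitely many labels also
converge. In the limit, therefore, labels are constant on blocks, and (L) and
\eqref{e.approx} hold for all $j$.

Apply \eqref{e.approx} to a countable family of functions generating $Z$. We see
that $Z$ is almost surely a function of $\mathcal C$, $\vartheta$ and the labels of
order greater than any given $j_0$. Now fix a typical value of $\mathcal C$. Since
$\mathcal C$ is invariant and independent of $(\omega,\vartheta)$, the conditional law is
invariant and has the same $(\omega,\vartheta)$-marginal. Hence $Z$ is a factor of a
stationary system consisting of $\vartheta$ and labels that obey (L), which is now a
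deterministic rule.

\emph{Coding.} We code this system in the manner of Toeplitz sequences. Choose
$j_0$ such that $\log_2M_{j+1}\le n_j-1$ for $j\ge j_0$. A $(j+1)$-block contains
$n_j-1$ initial points of $j$-blocks besides its own initial point. For $j\ge j_0$,
write a binary code for its label at these points. Write $0$ at all remaining
points. As a second coordinate, write at $t$ the parity of the $2$-adic valuation
of $\vartheta+t$. This is a period doubling sequence, and it determines $\vartheta$.
The resulting process on four letters thus determines $\vartheta$ and all labels of
order greater than $j_0$, and so it has $Z$ as a factor.

By (L), for $j>j_0$ the word on a $j$-block is determined by its label and its first
letter. If $n_{j-1}<n\le n_j$, an interval of length $n$ lies in two consecutive
$j$-blocks. So the process has at most $n_j(4M_j)^2\le16\,n^{4R+10}$ words of length
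$n$. Its support is a subshift of polynomial complexity.
\end{proof}

\subsection{Examples and the proof of Theorem \ref{t.K}}

\begin{prop}
Each of the following occurs for some critical $g$-function.
\begin{enumerate}
\item There are exactly two ergodic $g$-measures, and both are Bernoulli.
\item The $g$-measure is unique, and is the product of a Bernoulli shift with a
prescribed finite cycle or irrational rotation.
\item The set of $g$-measures is affinely homeomorphic to a prescribed nonempty
metrizable Choquet simplex.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Theorem \ref{t.real} to two fixed points for (1), and to a periodic orbit or
a Sturmian subshift for (2). For (3), use the theorem of Cecchi Bernales and Donoso
\cite[Theorem 1.4]{CD}, by which every such simplex is the set of invariant
measures of a Toeplitz subshift with $o(n^2)$ words of length $n$.
\end{proof}

For Theorem \ref{t.K} we need a version of Feldman's example \cite{Fe} with a bound
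on its complexity.

\begin{lem}\label{l.feld}
There is a uniquely ergodic subshift of polynomial complexity that is not loosely
Bernoulli.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.K}]
Apply Theorem \ref{t.real} to this subshift. We get a critical $g$ on an alphabet
$S$, with a unique $g$-measure $\mu$ that is not loosely Bernoulli. We now let the
chain take one or two steps at a time, according to a fair coin.

Put $\tilde S=S\sqcup S^2$, and let $e:\tilde S^{\ZZ_+}\to S^{\ZZ_+}$ be
concatenation. Define
$$\tilde g(x)=\begin{cases}
\frac12\,g(ex),&x_0\in S,\\[2pt]
\frac12\,g(ex)\,g(Tex),&x_0\in S^2.
\end{cases}$$
This is a $g$-function with $\var_n\log\tilde g\le2\var_n\log g$. Its transfer
operator satisfies
$$\tilde\CL(F\circ e)=(\mathcal MF)\circ e,\qquad \mathcal M=\tfrac12(\CL+\CL^2).$$

By the binomial theorem,
$$\|\mathcal M^n(I-\CL)\|\le2^{-n}\sum_i\Bigl|\binom ni-\binom n{i-1}\Bigr|\to0 .$$
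If $\CL^*$ fixes a signed measure, it fixes its positive and negative parts, so the
measure is a multiple of $\mu$. By the Hahn--Banach theorem, $F-\int F\,d\mu$ lies
in the closure of the range of $I-\CL$ for every continuous $F$. Hence
$\mathcal M^nF\to\int F\,d\mu$ uniformly.

If $f$ depends on the first $r$ coordinates, then $\tilde\CL^rf=F\circ e$ for some
continuous $F$. So $\tilde\CL^nf$ tends uniformly to a constant, first for such $f$
and then for all continuous $f$. The $\tilde g$-measure $\tilde\mu$ is therefore
unique and attractive. Since $(\tilde\CL^nf)\circ T^n$ is the conditional
expectation of $f$ given the coordinates from $n$ on, the tail is trivial and
$\tilde\mu$ is $K$.

Let $Y$ be the stationary renewal process whose gaps are $1$ or $2$ with equal
probability. It is a mixing Markov chain, so $Y\times\mu$ is ergodic. Condition on a
renewal at $0$, and cut $\omega$ into pieces that end at the renewals. Write each
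piece with its latest symbol first. The sequence of pieces is stationary and
satisfies \eqref{e.chain} for $\tilde g$, so it has law $\tilde\mu$. It also
determines $Y$ and $\omega$. Thus $\tilde\mu$ is isomorphic to an induced map of
$Y\times\mu$. If it were loosely Bernoulli, then by (F3) so would be $Y\times\mu$ and
its factor $\mu$, a contradiction.
\end{proof}

\section{Remaining proofs}\label{s.rem}

\subsection{Proof of Lemma \ref{l.var}}
By the definitions, a state of level $j$ at time $t$ is a function of the symbols
in $[t-(D+1)2^j,t]$ and of states of lower level at times in that interval. By
induction it depends only on the symbols in $[t-2(D+1)2^j,t]$. Hence
$\zeta_k(t)\chi^u_{k,j}(t)$ depends only on the $(4D+6)2^j$ symbols before $t$.

Each level belongs to at most $12$ registers, and each pair transmits at most one
$u$ at a time. Also $\log(1\pm\theta)$ is $2$-Lipschitz for $|\theta|\le1/2$.
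Therefore
$$\var_n\log g\le48\sum_{j:\ (4D+6)2^j\ge n}\varepsilon_j\le C'C_0\,n^{-1/2},$$
with $C'$ absolute. Finally $C_0^2=O(R)$. Positivity and normalization are
clear.\qed

\subsection{Proof of Lemma \ref{l.nest}}
Let $\PP$ be a $g$-measure or the law of a driven system with $K\ge k$. We drop the
index $k$ from $a,b,m,\ell,X,V$. The variables $(\alpha_s,\beta_s)_{s\ge t}$ are
independent of $(\CF_{t-1},\kappa_t,\xi_t)$. So conditioning on all of $\alpha$ and
$\beta$ does not change the transition probabilities of $(\kappa_t,\xi_t)$.

Condition on $\alpha$. Fix a time $t_0$, put $\tau=T_k(t_0)$, and assume that
\begin{equation}\label{e.good}
2^{a+9\ell}\le t_0-\tau\le2^b,\qquad \zeta_k\ne0\text{ on }(\tau,t_0].
\end{equation}
This is a condition on $\alpha$ alone. We first prove that
\begin{equation}\label{e.reliable}
\PP\bigl(\pi_\ell X_{a+2\ell}(t_0)\ne[V(t_0)]_\ell\mid\alpha\bigr)
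\le2^{1-\ell/3}.
\end{equation}

\emph{Step 1: one packet.} Let $s$ be a packet of $(k,j)$ with
$(s,s+2n]\subset(\tau,t_0]$, where $n=2^j$. Its message $u_0$ is $\CF_s$-measurable.
The sum $Y_u$ in \eqref{e.read} has three parts. The first is
$n\varepsilon_j\one_{u=u_0}$. The second comes from the levels $j+8,j+16,\dots$ of the
channel, and has modulus at most $n\varepsilon_j/15$. The third is the martingale
$\sum\zeta_k(t)(\xi^{c,u}_t-\theta_t^{c,u})$, whose increments lie in predictable
intervals of length $2$.

The reading equals $u_0$ if all $Q$ martingale parts have modulus less than
$n\varepsilon_j/3$. By the Azuma--Hoeffding inequality,
\begin{equation}\label{e.packet}
\PP(\text{reading}\ne u_0\mid\CF_s,\alpha,\beta)\le2Qe^{-C_0^2/18}=p .
\end{equation}

\emph{Step 2: propagation of errors.} For $\tau\le t\le t_0$ and $i=j-a$, put
$$e_j(t)=\dist\bigl(X_j(t),[V(t)]_i\bigr).$$
Then $e_a=e_{b+1}=0$. Under (S2) we have $e_j(t)<4\ell$. We claim that in the other
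cases
\begin{equation}\label{e.rec}
e_j(t)\le\begin{cases}
\max\{e_{j-1}(s)-1,\ e_{j+1}(s)-1,\ 0\}&\text{(S1), correct reading},\\
e_{j-1}(s)+3&\text{(S1), wrong reading},\\
e_{j-1}(t-Dn)+1&\text{(S3)}.
\end{cases}
\end{equation}
Indeed, $V(t)=V(s)+t-s$, and translations are isometries. The vertex $X_{j-1}(s)$ is
within $e_{j-1}(s)+1$ of $x=[V(s)]_i$. This gives the second line, and the third in
the same way.

For the first line, note that $X_{j+1}(s)$ has depth at most $i+1$. Unless it equals
$[V(s)]_{i+1}$, the path joining them passes through $x$. Hence
$$\dist(\pi_iX_{j+1}(s),x)\le\max\{e_{j+1}(s)-1,0\}.$$
Along a geodesic in a tree, the distance to $x$ first decreases by one at each step
and then increases. So the endpoint of the walk that defines the message is either
two steps closer to $x$ than $X_{j-1}(s)$ is, or no further from $x$ than the target
$\pi_iX_{j+1}(s)$. This proves \eqref{e.rec}.

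\emph{Step 3: a path with many bad steps.} Suppose that the event in
\eqref{e.reliable} occurs. Then $e_{a+2\ell}(t_0)>\ell$. Starting at
$(a+2\ell,t_0)$, we follow a path backwards in time. At $(j,t)$, stop if $e_j(t)=0$
or if (S2) applies. Otherwise take one of four kinds of step.

Under (S1) with a correct reading, go to a point $(j\pm1,s)$ at which $e$ is larger
by at least $1$. Such a point exists by \eqref{e.rec}, and these two kinds of step
are \emph{good}. Under (S1) with a wrong reading, go to $(j-1,s)$. Under (S3), go to
$(j-1,t-Dn)$. These two kinds are \emph{bad}, and they lower $e$ by at most $3$.

The path stays after $\tau$, so it is finite. Let it have $N$ steps, of which $B$
are bad. Its final error is at least $\ell+N-4B$.

If the final error is $0$, then $4B\ge N+\ell$. Otherwise the path ends in (S2), so
$4B\ge N-3\ell$. In that case, since the level changes by one at each step,
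$$2^{a+9\ell}\le t_0-\tau\le\sum_{r=0}^ND\,2^{a+2\ell+r}\le2D\cdot2^{a+2\ell+N},$$
whence $N\ge6\ell$. In both cases
\begin{equation}\label{e.many}
N\ge\ell/3,\qquad B\ge N/8 .
\end{equation}

\emph{Step 4: counting.} Prescribe the kinds of $N$ steps, $B$ of them bad. We show
that a path with these kinds of step exists with probability at most $p^B$. The
levels of such a path are prescribed, and its times are determined by $\beta$.

First reveal $\beta$ backwards along the path. The event that the path has followed
the prescribed rules (S1) or (S3) so far, and has arrived at $(j,t)$, depends only on
$\beta$ in $[t-b-1,\infty)$. If (S3) applies at $(j,t)$, then there is no $k$-tick in
$[t-Dn,t]$ and no packet in $[t-Dn,t-2n]$. Divide the unrevealed interval
$(t-Dn,t-2n]$ into $128$ intervals $(x,x+4n]$.

For $s\in(x+n,x+2n]$, consider the event that $s$ is a $j$-mark and that there is no
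$j$-mark in $(s,s+2n]$. A given time is a mark with probability $1/(4n)$, and marks at
two different times are independent or incompatible. So this event has probability at
least $1/(8n)$. These $n$ events are disjoint, and depend only on $\beta$ in
$(x,x+4n]$. Hence (S3) has conditional probability at most $(7/8)^{128}\le p$.

Now condition on $\beta$ too. The packets on the path occupy disjoint intervals
$(s,s+2n]$. Applying \eqref{e.packet} to them in chronological order gives a factor
$p$ for each prescribed wrong reading. This proves the bound $p^B$. By
\eqref{e.many}, the probability in \eqref{e.reliable} is at most
$$\sum_{N\ge\ell/3}4^Np^{N/8}=\sum_{N\ge\ell/3}2^{-N}\le2^{1-\ell/3}.$$

\emph{Step 5: the ticks.} Take $t_0=T_{k-1}(0)$, so that $\tau=T_k(0)$. If
$\tau\ge-2^b$ and $\pi_\ell X_{a+2\ell}(t_0)=[V(t_0)]_\ell$, then $E_k$ holds by
\eqref{e.load}. It remains to estimate the conditions on $\alpha$.

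A given time is a $k$-tick with probability $2^{-m_k}$, and ticks at two different
times are independent or incompatible. By Chebyshev's inequality,
\begin{equation}\label{e.tick}
\PP(\text{no $k$-tick among $x$ consecutive times})\le2^{m_k}/x .
\end{equation}
So $\tau\ge-2^b$ except with probability $2^{-\ell}$.

Let $x=\lceil2^{m-\ell_{k-1}/2}\rceil\ge2^{a+9\ell}$, and recall that
$m_k-m_{k-1}\ge\ell_{k-1}$. Except with probability $O(2^{-\ell_{k-1}/2})$, there is a
$(k-1)$-tick in $(-x,0]$ and no $k$-tick in $(-2x,0]$. In that case $t_0-\tau\ge x$.

Finally, $\zeta_k$ vanishes somewhere in $(-2^b,0]$ with probability at most
$$2^b\,(1-2^{-k-2})^{\lfloor h_k/(k+2)\rfloor}=O(2^{-\ell}),$$
since $\ell_k$ grows geometrically. The lemma follows with
$\delta_k=O(2^{-\ell_k/3})$.\qed

\subsection{Proof of Lemma \ref{l.screen}}
We condition on $\alpha$ throughout, and implied constants may depend on $R$. Put
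$$\Theta_k=\sum_{j>a_k}\varepsilon_j=O(2^{-a_k/2}).$$
Let $\theta_{k,t}$ be the contribution of register $k$ to the array $\theta_t$. Its
$\ell^1$-norm is at most $\Theta_k$. Let $\CH_t$ be generated by $\CF_\tau$ and the
erased word up to time $t$. We claim that
\begin{equation}\label{e.blind}
\bigl\|\EE(\theta_{k,t}\mid\CH_{t-1})\bigr\|_1\le2h_k\Theta_k^2
\qquad(k>K,\ \tau+h_k<t\le\tau').
\end{equation}

We may assume that $\zeta_k(t)=\kappa_v$ for a $k$-key time $v\in[t-h_k,t-1]$. Then
$v>\tau$, so $\kappa_v$ has been deleted. Let $\mathcal K\supset\CH_{t-1}$ be generated
by all coordinates of all symbols before $t$ except $\kappa_v$.

No signal at a time $t'\le t$ depends on $\kappa_v$. Indeed, by \eqref{e.order}, signals
of level less than $a_k$ do not involve $\zeta_k$ at all. A signal of level $j\ge a_k$
is determined by $\alpha$, $\beta$ and the symbols before time $t'-2^j\le v$. Reversing
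$\kappa_v$ therefore changes the means at the times $t'\in(v,t]$ only by reversing
$\theta_{k,t'}$.

Each transition probability in $(v,t)$ thus changes by a factor of at most
$e^{4\Theta_k}$. So the log odds of $\kappa_v$ given $\mathcal K$ have modulus at most
$4h_k\Theta_k$, and
$$|\EE(\kappa_v\mid\mathcal K)|\le2h_k\Theta_k.$$
Since $\theta_{k,t}$ is $\kappa_v$ times a $\mathcal K$-measurable array,
\eqref{e.blind} follows.

Write $\theta_t=\theta'+\theta''$, where $\theta'$ comes from the registers $k\le K$. By
(R), $\theta'$ is $\CH_{t-1}$-measurable. It is the mean that the driven system would use
with the word $W_K(\tau)$ and the same erased history. The ratio between the conditional
probabilities of a given next erased symbol, under $\mu$ and in the driven system, is
$$\EE\Bigl(\prod_{c,u}\Bigl(1+\frac{\xi^{c,u}\theta''^{\,c,u}}
{1+\xi^{c,u}\theta'^{\,c,u}}\Bigr)\Bigm|\CH_{t-1}\Bigr),$$
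where $\xi$ is the fixed array of signs in that symbol. Expand the product. The terms
of degree at least two are $O(\Theta_{K+1}^2)$. By \eqref{e.blind}, the ratio is
$1+O(\lambda_t)$, where
$$\lambda_t=\sum_{k>K}\bigl(h_k\Theta_k^2+\Theta_k\one_{t\le\tau+h_k}\bigr).$$

By the chain rule, the relative entropy of the two laws of the erased word is
$O(\sum_t\lambda_t^2)$. Minkowski's inequality gives
$$\Bigl(\sum_{t=\tau+1}^{\tau'}\lambda_t^2\Bigr)^{1/2}
\le\sum_{k>K}\bigl(N_k^{1/2}h_k\Theta_k^2+h_k^{1/2}\Theta_k\bigr)
=O\Bigl(\sum_{k>K}2^{7\ell_k-a_k/2}\Bigr).$$
This tends to zero as $K\to\infty$, since $\ell_k\le a_k/100$. Pinsker's inequality
completes the proof.\qed

\subsection{Proof of Lemma \ref{l.proj}}
Assume $|f|\le1$, and work in $L^2$ of the pair $(\omega,\vartheta)$. Let $A_j$ be
conditional expectation given $\vartheta$ and the symbols in $I_j$. Let $B_j$ be
conditional expectation given $\vartheta$ and the symbols to the left of $I_j$. By (F1),
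$B_jf=f$. The intervals $I_j$ increase to $\ZZ$ almost surely, so $f_j=A_jf$ is a
martingale that converges to $f$. Put $d_j=\|f_j-B_jf_j\|$. We first show that
\begin{equation}\label{e.sum}
\sum_jd_j^2<\infty .
\end{equation}

Let $I'_j$ consist of the $n_j^2$ times just before $I_j$. Let $F$ be the conditional
expectation of $f$ given $\vartheta$ and the symbols in $I'_j$. Define $F'$ likewise,
with $I'_j\cup I_j$. Since $f$ is a function of the symbols to the left of $I_j$,
Pinsker's inequality and \eqref{e.info} give
$$\|F-F'\|^2=O(1/n_j).$$

Except for a set of $\vartheta$ of measure $n_j^{-2}$, we have
$I_j\subset I'_j\cup I_j\subset I_{j+2}$. Orthogonality of martingale increments, for each
fixed $\vartheta$, then gives
$$\|F'-f_j\|^2\le\|f_{j+2}-f_j\|^2+4n_j^{-2}.$$
As $F$ lies in the range of $B_j$,
$$d_j^2\le\|f_j-F\|^2\le2\|f_{j+2}-f_j\|^2+O(1/n_j),$$
and \eqref{e.sum} follows.

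Now fix $j$, and put $H_i=A_iB_i\cdots A_jB_jf$ for $i\ge j$. Then $H_j=f_j$. For $i>j$ we
have $H_i-f_i=A_i(B_iH_{i-1}-f_i)$, and therefore
\begin{align*}
\|H_i-f_i\|^2&\le\|B_i(H_{i-1}-f_i)\|^2+d_i^2\le\|H_{i-1}-f_i\|^2+d_i^2\\
&=\|H_{i-1}-f_{i-1}\|^2+\|f_i-f_{i-1}\|^2+d_i^2 .
\end{align*}
The last step uses that $H_{i-1}-f_{i-1}$ lies in the range of $A_{i-1}$, to which
$f_i-f_{i-1}$ is orthogonal. Summing over $i$, and using orthogonality once more, we get
$$\|H_J-f\|^2\le\|f-f_j\|^2+\sum_{i>j}d_i^2 .$$
The right side does not depend on $J$, and tends to zero as $j\to\infty$.

By the definition of the chain, $\EE(f(\omega^j)\mid\omega,\vartheta)=H_J$. Since
$\omega^j$ has law $\mu$,
$$\EE\,|f(\omega^j)-f(\omega)|^2=2\langle f,f-H_J\rangle\le2\|f-H_J\|,$$
and the lemma follows.\qed

\subsection{Proof of Lemma \ref{l.feld}}
The notation here is independent of Section \ref{s.con}. At stage $k\ge0$ there are
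$N_k=100\cdot2^k$ words of a common length $L_k$. At stage $0$ they are distinct letters.
If $A_1,\dots,A_N$ are the words of stage $k$, with $N=N_k$ and length $L=L_k$, those of
stage $k+1$ are
$$B_i=\bigl(A_1^{N^i}A_2^{N^i}\cdots A_N^{N^i}\bigr)^{N^{2N-i}},\qquad1\le i\le2N .$$
Thus $L_{k+1}=N^{2N+1}L$. We call $A_r^{N^i}$ a \emph{run of type $r$}. Let $\Sigma$ consist
of the sequences all of whose finite subwords occur in words of some stage.

\emph{Unique ergodicity.} Every point of $\Sigma$ is a concatenation of words $B_i$, and
every $B_i$ uses each $A_r$ equally often. So the frequency of a word $v$ in any long
interval is within $|v|/L_k+o(1)$ of its average frequency in $A_1,\dots,A_N$. Hence
frequencies converge uniformly, and there is a unique invariant measure $\nu$.

\emph{Complexity.} Let $L_k<n\le L_{k+1}$. A word of length $n$ either straddles two words
of stage $k+1$, which leaves at most $4N^2n$ possibilities, or lies in some $B_i$. If
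$n\ge N^iL$, the number of $n$-words in $B_i$ is at most the period $N^{i+1}L\le Nn$. If
$n<N^iL$, such a word meets at most two runs, and there are at most $N(L+n)\le2Nn$ of them.
So $\Sigma$ has at most $8N^2n$ words of length $n$. Since $N\le100L_k<100n$, this is
$O(n^3)$.

\emph{Matchings.} Put $c_k=\sum_{i<k}2/N_i\le1/25$. We claim that if $A$ and $A'$ are words
of stage $k$ with different indices, and $u,v$ are subwords of $AAA\cdots$ and
$A'A'A'\cdots$, then
\begin{equation}\label{e.match}
m(u,v)\le c_k(|u|+|v|)+L_k/100 .
\end{equation}
This is clear for $k=0$. Assume it for $k$. Let $u$ and $v$ come from $B_i$ and $B_{i'}$,
where $i<i'$, and fix an order preserving matching of equal letters.

Group the matched pairs according to the run of $u$ and the run of $v$ in which they lie.
The number of groups is at most the total number of runs, which is at most
$(|u|+|v|)/(NL)+4$. Different groups span disjoint intervals in each word. By
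\eqref{e.match}, the groups whose two runs have different types contain at most
$$(c_k+1/N)(|u|+|v|)+L$$
pairs in all.

Next, for each run of $v$, let $u'$ be the interval of $u$ spanned by the letters matched
to it. These intervals are disjoint. At most $|u'|/N+N^iL$ letters of $u'$ lie in runs of a
given type. As $v$ meets at most $|v|/(N^{i+1}L)+2$ runs, the groups whose runs have equal
types contain at most
$$(|u|+|v|)/N+2N^iL$$
pairs. Since $L+2N^iL\le L_{k+1}/100$, this proves \eqref{e.match} for $k+1$.

Finally let $k\ge1$ and $n=L_k/2$, and let $\mathcal U_r$ be the set of $n$-words in $A_r$.
By \eqref{e.match}, words from $\mathcal U_r$ and $\mathcal U_{r'}$ with $r\ne r'$ satisfy
$m(u,v)\le n/10$. In particular these sets are disjoint. Counting frequencies gives
$\nu(\mathcal U_r)\ge1/(2N)$. A set of $n$-words on which $m(u,v)>3n/4$ meets at most one
$\mathcal U_r$, so its measure is at most $1-(N-1)/(2N)<3/4$. By (F3), $\nu$ is not loosely
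Bernoulli.\qed

\end{document}
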